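\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\partial}
\newcommand{\W}{\mathcal{W}}
\newcommand{\id}{\mathcal{I}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Area}{\operatorname{Area}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The area of the monogenic spectrum and Riesz projectors\\ for noncommuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
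The Fueter-Sce-Qian construction gives rise to two spectral theories for tuples of operators, based on the $S$-spectrum and on the monogenic spectrum. The $\mathcal F$-functional calculus connects them when the operators commute. We prove that, for self-adjoint operators, the monogenic spectrum itself controls the failure of commutativity. Any two bounded self-adjoint operators satisfy
$\|AB-BA\|\le \frac2\pi \Area\sigma_M(A,B)$,
where $\sigma_M$ is the monogenic spectrum, and the constant is optimal. This is a Putnam inequality without a hyponormality assumption. It follows that a self-adjoint tuple commutes whenever its monogenic spectrum has zero two-dimensional measure, and that in general the $S$-spectrum lies near the monogenic spectrum, up to axial symmetry, with an error governed by the area. We also obtain Riesz projectors that require neither commutativity nor a gap in the spectrum.
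\end{abstract}

\maketitle

\noindent AMS Classification: 47A13, 47A60, 47B47, 30G35.

\section{\bf Introduction}

The Fueter-Sce-Qian construction passes from holomorphic functions to monogenic functions in two steps, and each step carries its own spectral theory.

\medskip
Step (A) produces the slice hyperholomorphic functions. Their Cauchy formula leads to the $S$-functional calculus and to the $S$-spectrum, see \cite{CSS}.

\medskip
Step (B) produces monogenic functions. Their Cauchy formula leads to the monogenic functional calculus of McIntosh and his collaborators and to the monogenic spectrum, see \cite{J,JM,JMP}.

\medskip
Both theories were designed for operators that do not commute. The link between them is the $\mathcal F$-functional calculus of \cite{CSSo}, which was built for commuting operators. Colombo, De Martino and Sabadini \cite{CDS} found its resolvent equation in every odd dimension and deduced that it generates Riesz projectors. Colombo, De Martino and Pinton \cite{CDP1} later showed that it agrees with the monogenic calculus. Commutativity is assumed in these papers and in the recent developments \cite{CDC,CDP2}.

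The goal of this paper is to find out what the monogenic spectrum says about the operators, their $S$-spectrum and their Riesz projectors when this assumption is dropped. We work with self-adjoint operators on a Hilbert space.

\medskip
Our model is the complex case. If $Z$ is hyponormal, that is $Z^*Z\ge ZZ^*$, its spectrum $\sigma(Z)$ has three classical properties.
\begin{itemize}
\item[(I)] It controls the resolvent: $\|(Z-w)^{-1}\|\le 1/\dist(w,\sigma(Z))$.
\item[(II)] It controls the commutator, by Putnam's inequality \cite{Pu}: $\pi\|Z^*Z-ZZ^*\|\le\Area\sigma(Z)$.
\item[(III)] A relatively open part of $\sigma(Z)$ of zero area carries a spectral measure that reduces $Z$.
\end{itemize}
All three fail for a nonzero nilpotent matrix. We show that they hold for \emph{every} bounded operator $Z=A+iB$, with a factor $4$ in (II), once $\sigma(Z)$ is replaced by the monogenic spectrum of the self-adjoint pair $(A,B)$. We then draw the consequences in every dimension.

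\subsection{The $S$-spectrum and the $\mathcal F$-functional calculus}

Let $\rr_n$ be the real Clifford algebra with generators $e_1,\dots,e_n$, where $e_je_k+e_ke_j=-2\delta_{jk}$, and put $e_0=1$. Points of $\rr^{n+1}$ are written as paravectors $x=x_0+\underline x=\sum_j x_je_j$. We set $\bar x=x_0-\underline x$ and $[x]=\{y: y_0=x_0,\ |\underline y|=|\underline x|\}$.

Throughout the paper $V$ is a complex Hilbert space; real spaces are covered by complexification. We consider
\begin{equation}\label{T}
T=T_0+e_1T_1+\dots+e_nT_n,\qquad T_j=T_j^*\in\mathcal B(V),
\end{equation}
acting on $V_n=V\otimes_{\rr}\rr_n$, and we put $\overline T=2T_0-T$. The $S$-spectrum is
$$
\sigma_S(T)=\{s\in\rr^{n+1}:\ T^2-2s_0T+|s|^2\id\ \text{ is not invertible}\}.
$$
The $\mathcal F$-resolvent operators are built from $s^2\id-s(T+\overline T)+T\overline T$, and their theory uses that $T\overline T$ has only a scalar part. In general
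$$
T\overline T=\sum_{j=0}^nT_j^2-\sum_{0\le j<k\le n}e_je_k\,[T_j,T_k].
$$
So the commutators $[T_j,T_k]$ are the quantities that have to be estimated.

\subsection{The monogenic spectrum}

Let $\sigma_M(T)\subset\rr^{n+1}$ be the monogenic spectrum of the tuple $(T_0,\dots,T_n)$, that is, the singular set of its monogenic Cauchy kernel. Jefferies and McIntosh \cite{JM} proved that it is the support of the Weyl calculus of \cite{An1,Ta}. For commuting operators it is the joint spectrum.

For noncommuting operators this set is hard to determine. It lies in the closed convex hull of the joint numerical range, but it can have holes, the lacunas of a symmetric hyperbolic system. For two matrices these were described by Bazer and Yen \cite{BY} and by Jefferies and Straub \cite{JS}; see \cite{J2} for several matrices. The closest earlier lower bound on its size that we know is due to Greiner and Ricker \cite{GR}: it is uncountable for \emph{compact} self-adjoint operators that do not commute. For the numerical range, which is convex and can be much larger, Gevorgyan \cite{Ge} bounded $\|Z^*Z-ZZ^*\|$ by twice the area. For other results on commutation and the Weyl calculus see \cite{DK}.

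\subsection{Outline of the main results}

Put $\pi_{jk}(x)=(x_j,x_k)$ and
$$
\mathfrak a(T):=\max_{0\le j<k\le n}\Area\pi_{jk}(\sigma_M(T)).
$$
Then $\mathfrak a(T)\le\mathcal H^2(\sigma_M(T))$, where $\mathcal H^m$ is the $m$-dimensional Hausdorff measure. Our main result is the following.

\begin{thmA}
For every $n\ge1$ and every $T$ as in \eqref{T},
$$
\|T_jT_k-T_kT_j\|\le\frac2\pi\,\Area\pi_{jk}(\sigma_M(T)),\qquad 0\le j<k\le n.
$$
The constant is optimal for every $n$. In particular, if $\mathcal H^2(\sigma_M(T))=0$, the components of $T$ commute.
\end{thmA}

Thus a monogenic spectrum contained in countably many rectifiable curves, or in any set of dimension less than two, forces the hypothesis of the $\mathcal F$-functional calculus. In general the area governs the position of the $S$-spectrum.

\begin{thmB}
There is a constant $C_n$, depending only on $n$, such that
$$
\dist([s],\sigma_M(T))\le C_n\sqrt{\mathfrak a(T)}\qquad\text{for all } s\in\sigma_S(T).
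$$
One can take $C_1=0$. For $n\ge2$ the order $\sqrt{\mathfrak a(T)}$ is optimal.
\end{thmB}

Section \ref{sec2} collects preliminary material. In Section \ref{sec3} we prove a quadratic resolvent equation for two noncommuting operators and deduce the analogue of (I). In Section \ref{sec4} we prove the analogue of (II). It comes from a sharp lower bound for the length of \emph{every} linear section of the monogenic spectrum, Theorem \ref{slice}. Theorems A and B are proved in Section \ref{sec5}.

The next two sections concern Riesz projectors. Section \ref{sec6} contains the analogue of (III). In Section \ref{sec7} we show, for every $n$, that a hyperplane which meets $\sigma_M(T)$ in a set of zero length splits all the components of $T$, provided that it carries no spectral mass. We also extend the projector formula of \cite{CDS} to noncommuting self-adjoint components. Two technical lemmas are proved in the Appendix.

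\medskip
Some of our tools are borrowed from other subjects. Taking the logarithm of a Herglotz function to obtain a bounded density is the idea behind the mosaics of Carey and Pincus \cite{CP}. The constant $1/4$ in Theorem \ref{slice} is the one in Pommerenke's formula for the analytic capacity of a linear set \cite{Po}. Section \ref{sec3} is inspired by the theory of reflectionless Jacobi matrices, see for example \cite{PR}.

\section{\bf Preliminary material}\label{sec2}

Let $\mathbf A=(A_1,\dots,A_d)$ be bounded self-adjoint operators on $V$, and write $\langle\mathbf A,\xi\rangle=\sum_j\xi_jA_j$.

\begin{definition}[The Weyl calculus]
For a Schwartz function $f$ on $\rr^d$ we set
$$
\W(f)=\W_{\mathbf A}(f):=(2\pi)^{-d}\int_{\rr^d}\hat f(\xi)\,e^{i\langle\mathbf A,\xi\rangle}\,d\xi,
\qquad \hat f(\xi)=\int_{\rr^d} e^{-i\langle x,\xi\rangle}f(x)\,dx .
$$
\end{definition}

\begin{theorem}[see \cite{An1,Ta}, and \cite{JM} for (d)]\label{weyl}
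\mbox{}
\begin{itemize}
\item[(a)] $\W$ is a $\mathcal B(V)$-valued distribution supported in the closed convex hull of the set of points $(\langle A_jv,v\rangle)_j$, $\|v\|=1$. Hence $\W(f)$ is defined for every $f$ that is smooth near the support.
\item[(b)] $\W(\bar f)=\W(f)^*$, and $\W(h(\langle\cdot,\xi\rangle))=h(\langle\mathbf A,\xi\rangle)$ for $h\in C^\infty(\rr)$ and $\xi\in\rr^d$.
\item[(c)] $\W_{\Theta\mathbf A}(f)=\W_{\mathbf A}(f\circ\Theta)$ for every affine map $\Theta:\rr^d\to\rr^m$.
\item[(d)] The support of $\W$ is the monogenic spectrum $\sigma_M(\mathbf A)$.
\end{itemize}
\end{theorem}

The reader may take (d) as the definition of $\sigma_M$. By (c),
\begin{equation}\label{proj}
\sigma_M(\Theta\mathbf A)\subset\Theta(\sigma_M(\mathbf A)).
\end{equation}
By the definition, for $\varphi\in C_c^\infty(\rr^d)$,
\begin{equation}\label{bdd}
\sup_{\xi\in\rr^d}\|\W(e^{i\langle\cdot,\xi\rangle}\varphi)\|\le(2\pi)^{-d}\|\hat\varphi\|_{L^1}.
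\end{equation}
We multiply distributions by smooth functions, and by operators on either side. For example, $(x_j-A_j)\W$ is the distribution $f\mapsto\W(x_jf)-A_j\W(f)$.

\begin{lemma}\label{transport}
We have $\sum_j\pp_j\big((x_j-A_j)\W\big)=0$.
\end{lemma}
\begin{proof}
This distribution has compact support. Its value on $e^{i\langle x,\xi\rangle}$ is
$$
-i\,\W\big(\langle x,\xi\rangle e^{i\langle x,\xi\rangle}\big)+i\langle\mathbf A,\xi\rangle\,\W\big(e^{i\langle x,\xi\rangle}\big),
$$
which is zero by (b). So its Fourier transform vanishes.
\end{proof}

For odd $n$ and $x\notin[s]$, the left slice Cauchy kernel and the left $\mathcal F$-kernel are, see \cite{CDS,CSSo},
\begin{align*}
S_L^{-1}(s,x)&=(s-\bar x)(s^2-2x_0s+|x|^2)^{-1},\\
\mathcal F_n^L(s,x)&=\Delta^{\frac{n-1}2}S_L^{-1}(s,x)=\gamma_n(s-\bar x)(s^2-2x_0s+|x|^2)^{-\frac{n+1}2}.
\end{align*}
Here $\Delta$ is the Laplacian in $x\in\rr^{n+1}$ and
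\begin{equation}\label{gamma}
\gamma_n=(-1)^{\frac{n-1}2}2^{n-1}\Big[\Big(\frac{n-1}2\Big)!\Big]^2=\Delta^{\frac{n-1}2}x^{n-1}.
\end{equation}
Inner products are linear in the first variable. We write $|F|$ for the Lebesgue measure of $F\subset\rr$, and $b_\pm=\max(\pm b,0)$.

\section{\bf A resolvent equation for two noncommuting operators}\label{sec3}

In Sections \ref{sec3}, \ref{sec4} and \ref{sec6}, $A$ and $B$ are bounded self-adjoint operators, $\W$ is their Weyl calculus, and
$$
Z=A+iB,\qquad \Sigma=\sigma_M(A,B).
$$
We identify $(x,y)\in\rr^2$ with $z=x+iy$. Let $dm$ be normalized arc length on the unit circle $\mathbb T$. For $\Im p>0$ and $k\in\mathbb Z$ define
$$
A_\zeta:=\tfrac12(\zeta^{-1}Z+\zeta Z^*),\qquad
g_k(p):=\int_{\mathbb T}\zeta^k(A_\zeta-p)^{-1}\,dm(\zeta).
$$
Note that $A_\zeta=A\cos\theta+B\sin\theta$ for $\zeta=e^{i\theta}$.

\begin{lemma}[The resolvent equation]\label{reseq}
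For $\Im p>0$ we have
\begin{align}
Zg_{-1}(p)+Z^*g_1(p)&=2\id+2p\,g_0(p),\label{lin}\\
g_{-1}(p)Zg_{-1}(p)-g_0(p)Z^*g_0(p)&=2g_{-1}(p).\label{quad}
\end{align}
\end{lemma}
\begin{proof}
Put $G(\zeta)=(A_\zeta-p)^{-1}$. Integrating $(A_\zeta-p)G(\zeta)=\id$ gives \eqref{lin}. The function $G$ is holomorphic near $\mathbb T$, with Laurent series $\sum_kg_k\zeta^{-k}$. From $G(\zeta)-G(\eta)=G(\zeta)(A_\eta-A_\zeta)G(\eta)$ we get
$$
2\,\frac{G(\zeta)-G(\eta)}{\zeta-\eta}=\zeta^{-1}G(\zeta)\,Z\,G(\eta)\eta^{-1}-G(\zeta)Z^*G(\eta).
$$
Integrate over $\mathbb T^2$. The quotient $(\zeta^{-k}-\eta^{-k})/(\zeta-\eta)$ is a Laurent polynomial, homogeneous of degree $-k-1$. Its mean is zero unless $k=-1$, when it equals $1$. This gives \eqref{quad}.
\end{proof}

We now continue this equation analytically through a hole of $\Sigma$. The comparison of $\W$ with the Riesz-Dunford calculus of $Z$ goes back to Anderson \cite{An1,An2}, and we claim no priority for the identity in the next theorem. We give a proof because we need it on the bounded components of $\cc\setminus\Sigma$ as well.

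\begin{theorem}\label{resolvent}
If $w\notin\Sigma$, then $Z-w$ is invertible, and
$$
(Z-w)^{-1}=\W\Big(\frac1{z-w}\Big),\qquad \|(Z-w)^{-1}\|\le\frac1{\dist(w,\Sigma)}.
$$
\end{theorem}
\begin{proof}
By a translation we assume $w=0$. Put
$$
\rho=\dist(0,\Sigma),\qquad R=\W(1/z),\qquad k_p(z)=i(|z|^2-p^2)^{-1/2},
$$
with the principal root. For $\Im p>0$ and $r=|z|>0$,
$$
\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{r\cos\theta-p}=k_p(z),\qquad
\frac1{2\pi}\int_0^{2\pi}\frac{e^{\pm i\theta}\,d\theta}{r\cos\theta-p}=\frac{1+pk_p(z)}r .
$$
By Theorem \ref{weyl}(b) it follows that
\begin{equation}\label{gW}
g_0(p)=\W(k_p),\qquad g_{-1}(p)=\W\Big(\frac{1+pk_p}{z}\Big),\qquad g_1(p)=\W\Big(\frac{1+pk_p}{\bar z}\Big).
\end{equation}
Since $|z|\ge\rho$ on $\Sigma$, the right-hand sides are holomorphic on the connected set
$$
\Omega=\cc\setminus\{p\in\rr:|p|\ge\rho\}.
$$
We use them to extend $g_0$ and $g_{\pm1}$ to $\Omega$. Equations \eqref{lin} and \eqref{quad} remain valid there.

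At $p=0$, equation \eqref{lin} gives $ZR+Z^*R^*=2\id$. Next take $p=-i\eta$ and let $\eta\to+\infty$. Then $k_p\to0$ and $pk_p\to1$, locally uniformly with all derivatives. So $g_0\to0$ and $g_{-1}\to2R$, and \eqref{quad} gives $RZR=R$. Therefore both $P=ZR$ and $2\id-P=(RZ)^*$ are idempotent. Since $(2\id-P)^2=4\id-3P$, this forces $P=\id$. Hence $ZR=RZ=\id$.

For the estimate, let $\phi,\psi$ be unit vectors with $c:=2\langle R\phi,\psi\rangle>0$. For $\Im p>0$ put
\begin{align*}
M(p)&:=\int_{\mathbb T}\big\langle(A_\zeta-p)^{-1}(\phi+\zeta\psi),\phi+\zeta\psi\big\rangle\,dm(\zeta)\\
&=\langle g_0\phi,\phi\rangle+\langle g_0\psi,\psi\rangle+\langle g_{-1}\phi,\psi\rangle+\langle g_1\psi,\phi\rangle .
\end{align*}
Then $\Im M>0$ and $M(i\eta)=2i/\eta+O(\eta^{-2})$. The second line extends $M$ to $\Omega$. For $-\rho<p<\rho$ the function $k_p$ is purely imaginary near $\Sigma$, so \eqref{gW} gives $\Re M(p)=c$. By Lemma \ref{herglotz}(b) we have $c\le2/\rho$. Thus $\|R\|\le1/\rho$.
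\end{proof}

\begin{remark}
For $p=is$ with $s>0$, the $s$-derivatives of $k_p$ and $(1+pk_p)/\bar z$ are $-is(s^2+|z|^2)^{-3/2}$ and $-z(s^2+|z|^2)^{-3/2}$. Up to constants these are the scalar and vector parts of the expression for $\mathcal F_n^L$ with $n=2$ and $x_0=0$. In this sense \eqref{quad} is an integrated $\mathcal F$-resolvent equation for noncommuting operators.
\end{remark}

By Lemma \ref{transport}, the field $((x-A)\W,(y-B)\W)$ has a stream function, which is constant on each hole of $\Sigma$. The next lemma says that all these constants can be taken to be zero.

\begin{lemma}\label{stream}
There is a distribution $\Phi$, supported in $\Sigma$, such that
\begin{equation}\label{Phi}
\pp_x\Phi=(y-B)\W,\qquad \pp_y\Phi=-(x-A)\W.
\end{equation}
The distribution $\Xi(f):=\Phi(yf)-\Phi(f)B$ is supported in $\Sigma$, is self-adjoint for real $f$, and satisfies
\begin{equation}\label{Xi}
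(\pp_x\Xi)(f)=\W(y^2f)-B\W(yf)-\W(yf)B+B\W(f)B.
\end{equation}
\end{lemma}
\begin{proof}
Let $\pp=\frac12(\pp_x-i\pp_y)$ and $\bar\pp=\frac12(\pp_x+i\pp_y)$. Define
$$
\Phi:=\frac1{2\pi iz}*\big((z-Z)\W\big),\qquad\text{so that}\qquad 2i\,\bar\pp\Phi=(z-Z)\W .
$$
Outside $\Sigma$, $\Phi$ is the smooth function
$$
\Phi(w)=\frac1{2\pi i}\Big[-\id+(w-Z)\W\Big(\frac1{w-z}\Big)\Big],
$$
which vanishes by Theorem \ref{resolvent}. Lemma \ref{transport} reads $\pp((z-Z)\W)+\bar\pp((\bar z-Z^*)\W)=0$. Hence $2i\,\pp\Phi+(\bar z-Z^*)\W$ is annihilated by $\bar\pp$. It has compact support, so it is zero. The formulas for $\pp\Phi$ and $\bar\pp\Phi$ give \eqref{Phi}, and \eqref{Xi} follows.

The right-hand side of \eqref{Xi} is self-adjoint for real $f$. So the compactly supported distribution $f\mapsto\Xi(f)-\Xi(\bar f)^*$ has zero $x$-derivative, and it vanishes.
\end{proof}

\section{\bf The area inequality for two operators}\label{sec4}

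For $t\in\rr$ put
$$
B_t=B-t\id,\qquad \Sigma_t=\{x\in\rr:(x,t)\in\Sigma\}.
$$
We attach to the line $y=t$ a holomorphic function with nonnegative real part, and we show that only $\Sigma_t$ contributes to its singularities.

\subsection{A function with nonnegative real part}

For $\Im p>0$ and $N>0$ set
$$
L_N(p,t):=\frac1{\pi i}\int_{-N}^N B_t(A+\lambda B_t-p)^{-1}B_t\,d\lambda .
$$

\begin{lemma}\label{L}
The limit $L(p,t)=\lim_{N\to\infty}L_N(p,t)$ exists in norm, locally uniformly in $(p,t)$. It is continuous, it is holomorphic in $p$, and $\Re L(p,t)\ge0$. Moreover $L(i\eta,t)\to|B_t|$ as $\eta\to+\infty$, locally uniformly in $t$.
\end{lemma}
\begin{proof}
Put $C=A-p$ and $G=(C+\lambda B_t)^{-1}$. Since $\lambda B_t=G^{-1}-C$, we have $\lambda^2B_tGB_t=\lambda B_t-C+CGC$. Hence
\begin{equation}\label{tail}
\|B_tGB_t-\lambda^{-1}B_t\|\le\lambda^{-2}\big(\|C\|+\|C\|^2/\Im p\big).
\end{equation}
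The odd term $\lambda^{-1}B_t$ does not contribute to the integral over $1\le|\lambda|\le N$. This proves the convergence, and with it the continuity and the holomorphy. Since $\Im G\ge0$, we have $\Re L\ge0$.

The substitution $\lambda\mapsto\eta\lambda$ shows that $L(i\eta,t)$ is the value $L(i,t)$ for the pair $(A/\eta,B)$. For these pairs \eqref{tail} is uniform in $\eta\ge1$. So the limit is the value for $A=0$, namely
$$
\frac2\pi\int_0^\infty B_t^2(\id+\lambda^2B_t^2)^{-1}d\lambda=|B_t|. \qedhere
$$
\end{proof}

\begin{lemma}\label{LXi}
For $h\in C_c^\infty(\rr)$ and $\Im p>0$,
$$
\int h(t)L(p,t)\,dt=\int h(t)|B_t|\,dt+2\,\Xi\Big(\frac{h(y)}{x-p}\Big).
$$
\end{lemma}
\begin{proof}
By Theorem \ref{weyl}(b) we have $\pp_pL_N(p,t)=B_t\W(f_{N,t})B_t$, where
$$
f_{N,t}(x,y)=\frac1{\pi i}\int_{-N}^N\frac{d\lambda}{(x-p+\lambda(y-t))^2}
=\frac1{\pi i}\,\frac{2N}{(x-p)^2-N^2(y-t)^2}.
$$
Let $k\in C_c^\infty(\rr)$. As $N\to\infty$,
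$$
\int k(t)f_{N,t}(x,y)\,dt=\frac2{\pi i}\int\frac{k(y-u/N)}{(x-p)^2-u^2}\,du\longrightarrow\frac{2k(y)}{x-p}.
$$
The limit is computed by residues, using $\Im(x-p)<0$. By dominated convergence it holds locally uniformly in $(x,y)$, with all derivatives. We expand $B_t=B-t\id$ and apply this to $k=h$, $th$ and $t^2h$. By \eqref{Xi},
$$
\int h(t)\,\pp_pL(p,t)\,dt=2(\pp_x\Xi)\Big(\frac{h(y)}{x-p}\Big)=2\,\Xi\Big(\frac{h(y)}{(x-p)^2}\Big).
$$
So the two sides of the asserted formula have the same derivative in $p$. By Lemma \ref{L} they have the same limit as $p=i\eta\to i\infty$.
\end{proof}

\subsection{The length of a linear section}

Let $P_t^+$ and $P_t^-$ be the spectral projections of $B$ for $(t,\infty)$ and $(-\infty,t)$. Put $q_\theta(b)=b_+^{1/2}e^{-\theta b_+}$ and
$$
K_t:=\int_0^\infty q_\theta(B_t)\,A\,q_\theta(-B_t)\,d\theta,\qquad
M_t:=|B_t|^{1/2}(K_t+K_t^*)|B_t|^{1/2}.
$$
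Since $\int_0^\infty q_\theta(b)^2d\theta\le\frac12$, the integral converges weakly and $\|K_t\|\le\frac12\|A\|$. Clearly $K_t=P_t^+K_tP_t^-$. Hence $K_t=0$ for $|t|>\|B\|$, and
\begin{equation}\label{offdiag}
\|K_t+K_t^*\|=\|K_t-K_t^*\|=\|K_t\|.
\end{equation}

\begin{lemma}\label{K}
The function $t\mapsto M_t$ is weakly continuous. For $h\in C_c^\infty(\rr)$ we have, with weak integrals,
\begin{align}
\Xi(h(y))&=\int h(t)M_t\,dt,\label{K1}\\
BA-AB&=\frac8\pi\int(K_t-K_t^*)\,dt,\label{K2}\\
BK_t-K_tB&=(B_t)_+^{1/2}A\,(B_t)_-^{1/2}.\label{K3}
\end{align}
\end{lemma}
\begin{proof}
With $r_\theta(b)=b_+e^{-\theta b_+}$ we have
$$
\langle M_t\psi,\psi\rangle=2\Re\int_0^\infty\langle A\,r_\theta(-B_t)\psi,r_\theta(B_t)\psi\rangle\,d\theta .
$$
A direct computation gives $\int_0^\infty|r_\theta(b)-r_\theta(b')|^2d\theta\le\frac12|b-b'|$. By the spectral theorem, the maps $t\mapsto r_{\cdot}(\pm B_t)\psi$ are continuous with values in $L^2((0,\infty),V)$. This proves the first assertion.

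All the operators in \eqref{K1}--\eqref{K3} are obtained from $A$ by integrals of the kind considered in Lemma \ref{symbol}, so it suffices to compare their symbols. The symbol of $K_t$ is
$$
\kappa_t(a,b)=\frac{\sqrt{(a-t)(t-b)}}{a-b}\quad\text{if } b<t<a,\qquad \kappa_t(a,b)=0\quad\text{otherwise},
$$
and that of $K_t^*$ is $\kappa_t(b,a)$. This gives \eqref{K3}. It also gives \eqref{K2}, because $\int\kappa_t(a,b)\,dt=\frac\pi8(a-b)_+$.

For \eqref{K1}, differentiate $\W(e^{i(\xi x+\tau y)})=e^{i(\xi A+\tau B)}$ at $\xi=0$. By Duhamel's formula, for $k\in C_c^\infty(\rr)$,
$$
\W(xk(y))=\frac1{2\pi}\int_{\rr}\int_0^1\hat k(\tau)\,e^{i\theta\tau B}Ae^{i(1-\theta)\tau B}\,d\theta\,d\tau .
$$
The symbol of this operator is the mean of $k$ over the segment with endpoints $a$ and $b$. Now $\Xi(h(y))=-(\pp_x\Xi)(xh(y))$. By \eqref{Xi}, its symbol is the mean of $-(t-a)(t-b)h(t)$ over that segment. This mean is zero if $a=b$, and in all cases it equals
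$$
\int h(t)\,|a-t|^{1/2}\big(\kappa_t(a,b)+\kappa_t(b,a)\big)|b-t|^{1/2}\,dt .
$$
This is the symbol of the right-hand side of \eqref{K1}.
\end{proof}

\begin{theorem}[The inequality for linear sections]\label{slice}
For every $t\in\rr$ we have $\|K_t\|\le\frac14|\Sigma_t|$.
\end{theorem}
\begin{proof}
Fix $t_0\in\rr$, $\psi\in V$ and $\varepsilon>0$. Let $h\ge0$ be smooth, supported in $(t_0-\varepsilon,t_0+\varepsilon)$, with $\int h=1$. The set $F_\varepsilon=\bigcup_{|t-t_0|\le\varepsilon}\Sigma_t$ is compact. By Lemma \ref{stream},
\begin{equation}\label{u}
u(\varphi):=\big\langle\Xi(\varphi(x)h(y))\psi,\psi\big\rangle
\end{equation}
is a real distribution on $\rr$ supported in $F_\varepsilon$. Put $\alpha=\int h(t)\langle|B_t|\psi,\psi\rangle\,dt$. By Lemma \ref{LXi},
\begin{equation}\label{ell}
\ell(p):=\int h(t)\langle L(p,t)\psi,\psi\rangle\,dt=\alpha+2u\Big(\frac1{x-p}\Big),\qquad \Im p>0 .
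\end{equation}
The last expression extends $\ell$ holomorphically to $\cc\setminus F_\varepsilon$, with $\ell(\bar p)=\overline{\ell(p)}$. At infinity $\ell(p)=\alpha-2u(1)/p+O(p^{-2})$. By Lemma \ref{L}, symmetry and continuity, $\Re\ell\ge0$ on $\cc\setminus F_\varepsilon$. Lemma \ref{herglotz}(a) therefore gives $|u(1)|\le\frac14\alpha|F_\varepsilon|$. By \eqref{K1} this means
$$
\Big|\int h(t)\langle M_t\psi,\psi\rangle\,dt\Big|\le\frac{|F_\varepsilon|}4\int h(t)\langle|B_t|\psi,\psi\rangle\,dt .
$$
As $\varepsilon\to0$, the sets $F_\varepsilon$ decrease to $\Sigma_{t_0}$, because $\Sigma$ is compact. Since $M_t$ and $|B_t|$ are weakly continuous, we obtain
$$
|\langle(K_{t_0}+K_{t_0}^*)\phi,\phi\rangle|\le\tfrac14|\Sigma_{t_0}|\,\|\phi\|^2,\qquad \phi=|B_{t_0}|^{1/2}\psi .
$$
These vectors $\phi$ are dense in $(\ker B_{t_0})^\perp$, and the self-adjoint operator $K_{t_0}+K_{t_0}^*$ vanishes on $\ker B_{t_0}$. The result follows from \eqref{offdiag}.
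\end{proof}

\begin{theorem}[The area inequality]\label{area}
We have $\|AB-BA\|\le\frac2\pi\Area\Sigma$. Equivalently,
$$
\pi\,\|Z^*Z-ZZ^*\|\le4\Area\Sigma .
$$
\end{theorem}
\begin{proof}
By \eqref{K2}, \eqref{offdiag}, Theorem \ref{slice} and Fubini's theorem,
$$
\|AB-BA\|\le\frac8\pi\int\frac{|\Sigma_t|}4\,dt=\frac2\pi\Area\Sigma .
$$
The second form follows from $Z^*Z-ZZ^*=2i(AB-BA)$.
\end{proof}

\section{\bf The area inequality and the $S$-spectrum: the general case}\label{sec5}

In this section and in Section \ref{sec7}, $T$ is as in \eqref{T}, $\W$ is the Weyl calculus of $\mathbf T=(T_0,\dots,T_n)$, and $\mathcal E(\xi)=e^{i\langle\mathbf T,\xi\rangle}$.

\begin{proof}[Proof of Theorem A]
By \eqref{proj} we have $\sigma_M(T_j,T_k)\subset\pi_{jk}(\sigma_M(T))$, so the inequality follows from Theorem \ref{area}. Orthogonal projections do not increase $\mathcal H^2$, which gives the last assertion.

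For the optimality, let $\Gamma_0,\dots,\Gamma_n$ be anticommuting self-adjoint matrices with $\Gamma_j^2=\id$. Then $(\sum_j\xi_j\Gamma_j)^2=|\xi|^2\id$. By Theorem \ref{weyl}(a) their monogenic spectrum lies in the unit ball, so each of its planar projections has area at most $\pi$. Since $\|[\Gamma_j,\Gamma_k]\|=2$, equality holds for all $j<k$.
\end{proof}

\begin{remark}
Self-adjointness cannot be weakened to the condition that all the operators $\langle\mathbf T,\xi\rangle$ have real spectrum. For strictly upper triangular matrices $\mathcal E(\xi)$ is a polynomial, so the monogenic spectrum is $\{0\}$, whether or not the matrices commute.
\end{remark}

\begin{proof}[Proof of Theorem B]
We regard $V_n$ as a complex Hilbert space. Left multiplication by $e_j$, $j\ge1$, is unitary and skew-adjoint, so $T^*=\overline T$. For $\lambda=s_0\pm i|\underline s|$ we have
\begin{equation}\label{factor}
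T^2-2s_0T+|s|^2\id=(T-\lambda)(T-\bar\lambda).
\end{equation}
Put $d=n+1$ and $\kappa=\max_{j,k}\|[T_j,T_k]\|$. Below, $C$ denotes constants that depend only on $n$.

Fix a smooth function $\varphi$ supported in the unit ball of $\rr^d$, with $\|\varphi\|_{L^2}=1$. For $\delta>0$ let $\varphi_\delta=\delta^{-d/2}\varphi(\cdot/\delta)$. Define $\Lambda:V\to L^2(\rr^d,V)$ by
$$
(\Lambda v)(y):=\W(\varphi_\delta(\cdot-y))v=(2\pi)^{-d}\int e^{-i\langle y,\xi\rangle}\hat\varphi_\delta(\xi)\,\mathcal E(\xi)v\,d\xi .
$$
By Plancherel's theorem $\Lambda$ is an isometry. Moreover $(\Lambda v)(y)=0$ when $\dist(y,\sigma_M(T))>\delta$. Multiplication by $y_j$ corresponds to applying $-i\pp_j$ to $\hat\varphi_\delta\,\mathcal E v$. Duhamel's formula gives
$$
\|-i\pp_j\mathcal E(\xi)-\mathcal E(\xi)T_j\|\le\int_0^1\|[T_j,\mathcal E(\theta\xi)]\|\,d\theta\le\frac\kappa2\sum_k|\xi_k| .
$$
Using Plancherel's theorem again,
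\begin{equation}\label{inter}
\|y_j\Lambda-\Lambda T_j\|\le\|x_j\varphi_\delta\|_{L^2}+\frac\kappa2\sum_k\|\pp_k\varphi_\delta\|_{L^2}\le C(\delta+\kappa/\delta).
\end{equation}

Left multiplication by a paravector $y$ is a normal operator on $V_n$, with spectrum in $\{y_0\pm i|\underline y|\}$. Hence $\|(y-\lambda)v\|\ge\dist(y,[s])\|v\|$, and the same holds for $\bar y$. Extend $\Lambda$ to $V_n$ componentwise. Then \eqref{inter} gives
$$
\|(T-\lambda)v\|=\|\Lambda(T-\lambda)v\|\ge\big(\dist([s],\sigma_M(T))-C(\delta+\kappa/\delta)\big)\|v\|,
$$
for both choices of $\lambda$, and also with $T^*$ in place of $T$. Take $\delta=\sqrt\kappa$, or let $\delta\to0$ if $\kappa=0$. If $\dist([s],\sigma_M(T))>2C\sqrt\kappa$, both factors in \eqref{factor} and their adjoints are bounded below. Then $s\notin\sigma_S(T)$. By Theorem A we have $\kappa\le\frac2\pi\mathfrak a(T)$, and the inequality follows.

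If $n=1$, diagonalizing $e_1$ identifies $T$ with $Z\oplus Z^*$, where $Z=T_0+iT_1$. So Theorem \ref{resolvent} allows $C_1=0$.

If $n\ge2$, take $T=\varepsilon(e_1\Gamma_1+e_2\Gamma_2)$. Then $T^2=2\varepsilon^2(Q-\id)$, where $Q=e_1e_2\Gamma_1\Gamma_2$. The operator $Q$ is an involution that anticommutes with $\Gamma_1$, so it has the eigenvalue $-1$. Thus $2\varepsilon e_1\in\sigma_S(T)$. On the other hand $\sigma_M(T)$ lies in the ball of radius $\varepsilon$, and $\mathfrak a(T)=\pi\varepsilon^2$. So the distance is at least $\sqrt{\mathfrak a(T)/\pi}$.
\end{proof}

\section{\bf The Riesz projectors for two operators}\label{sec6}

We return to the notation of Sections \ref{sec3} and \ref{sec4}. Where the monogenic spectrum has zero area, every Borel set has a Riesz projector, even if the operators do not commute.

\begin{theorem}\label{local}
Let $U\subset\rr^2$ be open, with $\Area(\Sigma\cap U)=0$. Then there is a measure $E$ on $U$, whose values are orthogonal projections commuting with $A$ and $B$, such that
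$$
\W(\varphi)=\int_U\varphi\,dE,\qquad AE(D)=\int_Dx\,dE,\qquad BE(D)=\int_Dy\,dE,
$$
for all $\varphi\in C_c^\infty(U)$ and all Borel sets $D\subset U$.

In particular, if $A$ and $B$ commute on no nonzero reducing subspace, then every open set that meets $\Sigma$ meets it in a set of positive area.
\end{theorem}
\begin{proof}
We divide the proof into three steps.

\medskip
{\bf STEP I: $\Xi=0$ on $U$.}
Let $I\times I'\subset U$ be a bounded open rectangle. Fix $\psi\in V$ and put $\ell_t(p)=\langle L(p,t)\psi,\psi\rangle$. Apply \eqref{arg} with $\delta=1$ to the functions \eqref{ell}, and let $\varepsilon\to0$. Since $L$ is continuous in $t$, we get for every $t$
$$
|\arg(1+\ell_t(p))|\le\frac12\int_{\Sigma_t}\frac{\Im p}{|x-p|^2}\,dx,\qquad \Im p>0 .
$$
For almost every $t\in I'$ we have $|\Sigma_t\cap I|=0$, and then the right-hand side tends to zero as $p$ approaches a point of $I$. We apply the reflection principle to $\log(1+\ell_t)$. It shows that $1+\ell_t$ extends holomorphically to $(\cc\setminus\rr)\cup I$, has positive real part there, and is real on $I$.

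The values $\ell_t(i)$ are bounded for $t\in I'$. By Harnack's inequality and the Cauchy-Riemann equations, the extensions and their derivatives are locally bounded, uniformly in $t$. Hence $|\Im\ell_t(x+i\eta)|\le C\eta$ for small $\eta$ and for $x$ in a compact subset of $I$, with $C$ independent of these $t$.

Let $h\in C_c^\infty(I')$ be real, and define $u$ and $\ell$ by \eqref{u} and \eqref{ell}. We have shown that $\Im\ell(\cdot+i\eta)\to0$ locally uniformly on $I$. By \eqref{ell}, the same functions tend to $2\pi u$ as distributions. So $u=0$ on $I$. Since $h$, $\psi$ and the rectangle are arbitrary, $\Xi=0$ on $U$.

\medskip
{\bf STEP II: $\Phi=0$ on $U$.}
By Step I, $\Phi(y\varphi)=\Phi(\varphi)B$ for all $\varphi\in C_c^\infty(U)$. Summing the exponential series gives $\Phi(e^{i\tau y}\varphi)=\Phi(\varphi)e^{i\tau B}$ for $\tau\in\rr$. Apply the second equation in \eqref{Phi} to $e^{i\tau y}\varphi$:
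$$
i\tau\,\Phi(\varphi)e^{i\tau B}+\Phi(\pp_y\varphi)e^{i\tau B}=\big((x-A)\W\big)(e^{i\tau y}\varphi).
$$
By \eqref{bdd} the right-hand side is bounded in $\tau$. Therefore $\Phi(\varphi)=0$.

\medskip
{\bf STEP III: the spectral measure.}
By Step II and \eqref{Phi},
\begin{equation}\label{eigen}
\W(x\varphi)=A\W(\varphi),\qquad \W(y\varphi)=B\W(\varphi),\qquad \varphi\in C_c^\infty(U).
\end{equation}
Taking adjoints shows that $\W(\varphi)$ commutes with $A$ and $B$. The exponential series gives $\W(e^{i(\xi x+\tau y)}\varphi)=e^{i(\xi A+\tau B)}\W(\varphi)$. By Fourier inversion, $\W(f\varphi)=\W(f)\W(\varphi)$ for every Schwartz function $f$. So $\W$ is a unital $*$-homomorphism on the algebra $\cc+C_c^\infty(U)$.

If $c>\sup|\varphi|$, the function $(c^2-|\varphi|^2)^{1/2}$ belongs to this algebra, so $\|\W(\varphi)\|\le c$. Hence $\W$ extends to a representation of $C_0(U)$. Its spectral measure $E$ has the required properties by \eqref{eigen}.

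Finally, $A$ and $B$ commute on the reducing subspace $E(U)V$. If this subspace is zero, then $\W=0$ on $U$, so $\Sigma\cap U=\emptyset$.
\end{proof}

\section{\bf The Riesz projectors: the general case}\label{sec7}

\subsection{Projectors without a spectral gap}

A contour integral requires two parts of the spectrum at a positive distance. Theorem \ref{slice} allows the two parts to touch.

\begin{theorem}\label{nogap}
Let $n\ge1$, let $\nu\in\rr^{n+1}$ be a unit vector and let $t\in\rr$. Suppose that
$$
\mathcal H^1\big(\{x\in\sigma_M(T):\langle x,\nu\rangle=t\}\big)=0
$$
and that $t$ is not an eigenvalue of $B=\langle\mathbf T,\nu\rangle$. Then the spectral projection $P$ of $B$ for $(t,\infty)$ commutes with $T_0,\dots,T_n$. The restrictions $T^+$ and $T^-$ of $T$ to the range and to the kernel of $P$ satisfy
$$
\sigma_M(T)=\sigma_M(T^+)\cup\sigma_M(T^-),\qquad \sigma_M(T^\pm)\subset\{x:\pm(\langle x,\nu\rangle-t)\ge0\}.
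$$
\end{theorem}
\begin{proof}
Fix $j$ and apply Section \ref{sec4} to $A=T_j$ and $B$. By \eqref{proj},
$$
\Sigma_t\subset\{x_j:\ x\in\sigma_M(T),\ \langle x,\nu\rangle=t\},
$$
so $|\Sigma_t|=0$. Theorem \ref{slice} gives $K_t=0$. The range of $(B_t)_\pm^{1/2}$ is dense in $P_t^\pm V$, so \eqref{K3} gives $P_t^+T_jP_t^-=0$. Since $t$ is not an eigenvalue, $P_t^+=P$ and $P_t^-=\id-P$. As $T_j$ is self-adjoint, it commutes with $P$.

The Weyl calculus of a direct sum is the direct sum of the Weyl calculi. This gives the formula for $\sigma_M(T)$. The inclusions follow from Theorem \ref{weyl}(a).
\end{proof}

\begin{remark}
Neither hypothesis can be removed. For the pair $(\varepsilon\Gamma_0,\Gamma_1)$, the line $y=0$ meets the monogenic spectrum in a set of length at most $2\varepsilon$. The line $y=-1$ meets it in at most one point, but $-1$ is an eigenvalue of $\Gamma_1$. In both cases $P=\frac12(\id+\Gamma_1)$, which does not commute with $\Gamma_0$.
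\end{remark}

\subsection{The projectors of the $\mathcal F$-functional calculus}

Let $n$ be odd. For $s$ such that $[s]\cap\sigma_M(T)=\emptyset$ we set
$$
\mathcal F_n^L(s,T):=\W\big(\mathcal F_n^L(s,\cdot)\big),
$$
where $\W$ acts on each real component. If the $T_j$ commute, $\W$ is their joint spectral measure and this is the $\mathcal F$-resolvent operator of \cite{CDS}. Let $J\in\rr^n$ be a unit vector, and put $\cc_J=\rr+J\rr$ and $ds_J=-J\,ds$. A slice Cauchy domain is an open set $G$, with $[x]\subset G$ for all $x\in G$, such that $G\cap\cc_J$ is bounded by finitely many disjoint piecewise smooth Jordan curves.

\begin{theorem}\label{Fproj}
Let $G$ be a bounded slice Cauchy domain with $\pp G\cap\sigma_M(T)=\emptyset$, and put
$$
\check P:=\frac1{2\pi\gamma_n}\int_{\pp(G\cap\cc_J)}\mathcal F_n^L(s,T)\,ds_J\,s^{n-1}.
$$
\begin{itemize}
\item[(a)] $\check P$ is an orthogonal projection on $V$ that commutes with $T_0,\dots,T_n$. The restrictions of $T$ to its range and to its kernel have monogenic spectra $\sigma_M(T)\cap G$ and $\sigma_M(T)\setminus G$.
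\item[(b)] If $\dist(\pp G,\sigma_M(T))>C_n\sqrt{\mathfrak a(T)}$, then $\pp G\cap\sigma_S(T)=\emptyset$, and $\check P$, acting on $V_n$, is the Riesz projector of the $S$-functional calculus for $\sigma_S(T)\cap G$.
\end{itemize}
\end{theorem}

Part (a) rests on the known fact that a disconnected monogenic spectrum splits the operators, see \cite{Al} and \cite[Chapter 4]{J}. We include a short proof.

\begin{proof}
(a) Let $\chi$ be the characteristic function of $G$, which is locally constant near $\sigma_M(T)$. The slice Cauchy formula and Cauchy theorem \cite{CSS} give
$$
\frac1{2\pi}\int_{\pp(G\cap\cc_J)}S_L^{-1}(s,x)\,ds_J\,s^{n-1}=\chi(x)\,x^{n-1},\qquad x\notin\pp G.
$$
Apply $\Delta^{(n-1)/2}$ and then $\W$. By \eqref{gamma} we get $\check P=\W(\chi)$, which is self-adjoint.

Put $Y(\xi)=\W(\chi e^{i\langle\cdot,\xi\rangle})$. Lemma \ref{transport}, applied to $\chi e^{ir\langle\cdot,\xi\rangle}$ with $r\neq0$, gives $\frac d{dr}Y(r\xi)=i\langle\mathbf T,\xi\rangle Y(r\xi)$. Hence $Y(\xi)=\mathcal E(\xi)\check P$. Since $Y(\xi)=Y(-\xi)^*$, also $Y(\xi)=\check P\mathcal E(\xi)$. So $\check P$ commutes with every $T_j$, and $\chi\W=\check P\W$. Evaluating this identity on $\chi$ gives $\check P=\check P^2$. The Weyl calculi of the two restrictions $T'$ and $T''$ are $\chi\W$ and $(1-\chi)\W$, which proves (a).

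(b) By (a), $\mathfrak a(T')$ and $\mathfrak a(T'')$ are at most $\mathfrak a(T)$. Theorem B and the axial symmetry of $G$ give $\sigma_S(T')\subset G$ and $\sigma_S(T'')\cap\overline G=\emptyset$. So $\pp G$ does not meet $\sigma_S(T)=\sigma_S(T')\cup\sigma_S(T'')$. In the $S$-functional calculus $\chi(T')=\id$ and $\chi(T'')=0$, that is, $\chi(T)=\check P$.
\end{proof}

\section{\bf Appendix}

We prove here the two classical facts used above, in the form in which we need them. The first is a version of the exponential representation of Herglotz functions.

\begin{lemma}\label{herglotz}
\mbox{}
\begin{itemize}
\item[(a)] Let $F\subset\rr$ be compact. Let $\ell$ be holomorphic on $\cc\setminus F$, with $\ell(\bar p)=\overline{\ell(p)}$ and $\Re\ell\ge0$. Then
\begin{equation}\label{arg}
|\arg(\delta+\ell(p))|\le\frac12\int_F\frac{\Im p}{|x-p|^2}\,dx\qquad\text{for }\delta>0,\ \Im p>0 .
\end{equation}
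If $\ell(p)=\alpha+\beta/p+O(p^{-2})$ at infinity, then $|\beta|\le\frac12\alpha|F|$.
\item[(b)] Let $M$ be holomorphic, with $\Im M>0$, in the upper half-plane, and let $M(i\eta)=i\mu/\eta+O(\eta^{-2})$ as $\eta\to+\infty$, with $\mu>0$. Suppose that $M$ extends holomorphically across $(-\rho,\rho)$, and that $\Re M$ equals a constant $c>0$ on this interval. Then $c\le\mu/\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
A bounded harmonic function in the upper half-plane is the Poisson integral of its boundary values.

(a) The function $\arg(\delta+\ell)$ is harmonic, is bounded by $\pi/2$ in modulus, and vanishes on $\rr\setminus F$. This gives \eqref{arg}. The numbers $\alpha$ and $\beta$ are real, and $\alpha\ge0$. At $p=i\eta$ the left-hand side of \eqref{arg} is $|\beta|/((\alpha+\delta)\eta)+O(\eta^{-2})$, and the right-hand side is at most $|F|/(2\eta)$. Let $\eta\to\infty$ and then $\delta\to0$.

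(b) The function $v=-\arg(c-M)$ is harmonic, with values in $(0,\pi)$. On $(-\rho,\rho)$ we have $c-M=-i\Im M$ with $\Im M\ge0$. So $v=\pi/2$ there, except at the isolated zeros of $c-M$. Hence $v(i\eta)\ge\arctan(\rho/\eta)$. On the other hand $v(i\eta)=\mu/(c\eta)+O(\eta^{-2})$. Let $\eta\to\infty$.
\end{proof}

The second fact belongs to the theory of double operator integrals, see \cite{BS}.

\begin{lemma}\label{symbol}
Let $B$ be bounded and self-adjoint, and let $\mu$ be a $\sigma$-finite Borel measure on a Euclidean space. Let $\alpha_\theta(a)$ and $\beta_\theta(a)$ be Borel functions of $(\theta,a)$, bounded on $\sigma(B)$ for each $\theta$, such that
$$
\sup_{a\in\sigma(B)}\int\big(|\alpha_\theta(a)|^2+|\beta_\theta(a)|^2\big)\,d\mu(\theta)<\infty .
$$
Then $\int\alpha_\theta(B)X\beta_\theta(B)\,d\mu(\theta)$ converges weakly for every $X\in\mathcal B(V)$. For fixed $B$ and $X$, its value depends only on the \emph{symbol}
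$$
\kappa(a,b)=\int\alpha_\theta(a)\beta_\theta(b)\,d\mu(\theta),\qquad a,b\in\sigma(B).
$$
\end{lemma}
\begin{proof}
Let $\phi,\psi\in V$. By the spectral theorem and the Cauchy-Schwarz inequality,
$$
\int\|\beta_\theta(B)\phi\|\,\|\alpha_\theta(B)^*\psi\|\,d\mu(\theta)\le C\|\phi\|\,\|\psi\| .
$$
So the integral converges weakly, and there is a trace class operator $\varrho$ with
$$
\int\langle\alpha_\theta(B)X\beta_\theta(B)\phi,\psi\rangle\,d\mu(\theta)=\operatorname{tr}(X\varrho)\qquad\text{for all }X\in\mathcal B(V).
$$
The operator $\varrho$ is determined by the values of this functional on the rank one operators $X=\langle\cdot,v\rangle u$. Let $E_B$ be the spectral measure of $B$. By Fubini's theorem these values are
$$
\iint\kappa(a,b)\,d\langle E_B(a)u,\psi\rangle\,d\langle E_B(b)\phi,v\rangle ,
$$
and they depend only on $\kappa$.
\end{proof}

\end{document}
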